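\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ok}{\mathscr{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\w}{\wedge}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{C}}

\numberwithin{equation}{section}

\title[A short proof of norm estimates for $\dbar$]{A short proof of norm estimates for $\dbar$ on a non-reduced space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$-estimates and uniform estimates of Andersson and L\"ark\"ang
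for the $\dbar$-equation on a Cohen-Macaulay space with smooth reduction. The only analytic tools are the
classical estimates in a ball and the mean value property. Their theorem also asserts that the solution
is a norm limit of smooth functions. We prove this at generic points, and show by an example that it is false in general.
\end{abstract}

\maketitle

\section{Introduction}

In a ball in $\C^n$ one can solve the $\dbar$-equation with estimates in $L^2$ by Hilbert space methods, \cite{Ho1},
and in every $L^p$ by integral formulas, \cite{Ke,Ov}. The theory on non-reduced spaces is more recent.
After work of Henkin and Polyakov on complete intersections, \cite{HP}, Andersson and L\"ark\"ang, \cite{AL1},
defined smooth $(0,*)$-forms and proved a Dolbeault-Grothendieck lemma on any space of pure dimension.
Andersson, \cite{A}, found an intrinsic pointwise norm on these forms, and estimates for $\dbar$ in this norm
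were obtained in \cite{AL2}. The purpose of this note is to derive these estimates directly from the ones in the ball.

\smallskip
Let $X$ be a Cohen-Macaulay analytic space of dimension $n\ge 1$ such that $Z=X_{red}$ is smooth, and fix a Hermitian
metric on $Z$ with volume form $dV$. Locally, and up to equivalence, the norm is given by
$$
|\phi|_X^2=\sum_j|\La_j\phi|^2,
$$
where the $\La_j$ generate a coherent $\Ok_Z$-module $\N_X$ of differential operators, see Section~\ref{prel}.
As always for a norm that involves derivatives, cf.~\cite{Fr}, there are two kinds of associated spaces
on an open set $\V\subset\subset X$. As in \cite{AL2}, we let $L^p_{0,q}(\V)$ and $C_{0,q}(\V)$ be the
\emph{completions} of the space of forms that are smooth near $\overline\V$, with respect to the $L^p$-norm and the supremum of $|\phi|_X$.
They are closed subspaces of the spaces $\tL^p_{0,q}(\V)$ and $\tC_{0,q}(\V)$ of \emph{all} currents $\phi$
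such that the $\La_j\phi$ are in $L^p$, respectively continuous up to the boundary.

\begin{thm}\label{main}
Each point $x\in X$ has arbitrarily small neighborhoods $\V'\subset\subset\V$ for which there are
a linear operator $\phi\mapsto\psi$ and constants $C_p$ with the following properties.

\smallskip\noindent
(i) Let $1\le p<\infty$. If $\phi$ is a $\dbar$-closed element of $L^p_{0,1}(\V)$, or more generally of $\tL^p_{0,1}(\V)$,
then $\psi\in\tL^p_{0,0}(\V')$, $\dbar\psi=\phi$, and
$$
\int_{\V'_{red}}|\psi|_X^p\,dV\le C_p^p\int_{\V_{red}}|\phi|_X^p\,dV.
$$

\noindent
(ii) If $\phi$ is a $\dbar$-closed element of $C_{0,1}(\V)$, or more generally of $\tC_{0,1}(\V)$,
then $\psi\in\tC_{0,0}(\V')$, $\dbar\psi=\phi$, and
$$
\sup_{\V'_{red}}|\psi|_X\le C_\infty\sup_{\V_{red}}|\phi|_X.
$$
\end{thm}

These are the estimates of \cite[Theorem~1.1]{AL2}, for a larger class of data.
One assertion of that theorem is missing, namely that $\psi$ belongs to the completion $L^p_{0,0}(\V')$ or $C_{0,0}(\V')$.
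It has to be left out, because it is not true in general.

\begin{thm}\label{counter}
There are a Cohen-Macaulay space $X$ with $X_{red}=\C^2$ and a $\dbar$-closed form $\phi$, belonging to
$C_{0,1}(\V)$ and to all $L^p_{0,1}(\V)$ for every $\V\subset\subset X$, such that $\dbar u=\phi$ has no solution in
$C_{0,0}(\V')$ or in $L^p_{0,0}(\V')$, $1\le p<\infty$, for any neighborhood $\V'$ of $0$.
\end{thm}

On the other hand, our solution lies in the completion whenever some solution does, up to shrinking the neighborhood.

\begin{prop}\label{compl}
The choices in Theorem~\ref{main} can be made so that, for $\dbar$-closed $\phi\in L^p_{0,1}(\V)$,
the solution $\psi$ is in $L^p_{0,0}(\V')$ in each of the following cases:
\begin{itemize}
\item[(a)] $\dbar u=\phi$ has some solution in $L^p_{0,0}(\V'')$, where $\V'\subset\subset\V''\subset\V$;
\item[(b)] $\phi$ is a norm limit of $\dbar$-closed smooth forms, which is automatic if $n=1$;
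\item[(c)] $x$ belongs to a certain dense open subset of $X$, independent of $\phi$ and $p$.
\end{itemize}
The same holds with $C$ in place of $L^p$.
\end{prop}

Thus the literal statement of \cite[Theorem~1.1]{AL2} holds on curves and at generic points, and in general it holds with
the solution taken in $\tL^p$ or $\tC$.

\smallskip
The only earlier proof of the estimates that we know of is the one in \cite{AL2}. It uses Koppelman formulas on $X$ built from
residue currents, an embedding of $X$ in a model space $\hat X$, and comparison formulas for the residue currents and Hefer forms of
the two spaces. Its last step, in the proof of \cite[Proposition~10.2]{AL2}, shows that certain multiples $\gamma_j\psi$ of the solution
are in $L^p$ on $\hat X$. This bounds the norm of $\psi$, but it does not produce smooth approximants on $X$.
So that argument, too, gives a solution in $\tL^p_{0,0}$.

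Our starting point is the heuristic \cite[Remark~5.4]{AL2}, where Andersson and L\"ark\"ang suggest solving the equation coefficientwise
in several coordinate systems, and note that the solutions differ by holomorphic functions. They leave this aside because of
the approximation problem, \cite[Remark~5.3]{AL2}, which Theorems~\ref{main} and~\ref{counter} settle in the negative.
We turn their idea into an estimate as follows. In one coordinate system the norm is given by a matrix $D$ of holomorphic differential operators.
If $K$ solves $\dbar$ in a ball, then the commutator $DK-KD$ maps closed $(0,1)$-forms to holomorphic functions,
and by the mean value property it loses no derivatives.

Sections~\ref{prel} and~\ref{est} contain the whole proof of Theorem~\ref{main}. Proposition~\ref{compl} and Theorem~\ref{counter}
are proved in Sections~\ref{approx} and~\ref{example}. No result from \cite{AL2} is used. All references to that paper
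are to the arXiv version, which is the one we have consulted.

\section{Some preliminaries}\label{prel}

Near $x$ we embed $X$ in an open set $\U\subset\C^n_z\times\C^\kappa_w$ so that $\Ok_X=\Ok_\U/\J$, $Z=\{w=0\}$ and $x=0$.
We fix $M$ such that $w^\gamma\in\J$ when $|\gamma|\ge M$. We write $dz=dz_1\w\cdots\w dz_n$ and
$\partial^\alpha=\partial^{|\alpha|}/\partial z^\alpha$, and let $\partial^\alpha$ act on the coefficients of forms.

\subsection{Forms and currents}
The projection $r(z,w)=z$ makes $\Ok_X$ an $\Ok_Z$-module, which is free if and only if $X$ is Cohen-Macaulay.
It then has a basis of monomials $e_1,\ldots,e_\nu$ in $w$. The smooth $(0,q)$-forms on $X$ are those in $\U$ modulo
$\J$, $\bar w_j$ and $d\bar w_j$, and each of them can be written uniquely as
\begin{equation}\label{rep}
\phi=\hat\phi_1(z)e_1+\cdots+\hat\phi_\nu(z)e_\nu,
\end{equation}
where $\hat\phi=(\hat\phi_\ell)$ is a tuple of smooth $(0,q)$-forms on $Z$. For these facts, see
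\cite[Proposition~3.1, Corollary~3.3 and Section~4]{AL1}.
A $(0,q)$-current on $X$ is, in these coordinates, an expression \eqref{rep} whose coefficients are currents on $Z$, and
$\dbar$ acts on each coefficient. This is also the meaning of the $\dbar$-equation in \cite{AL2}.

\subsection{The pointwise norm}
The Coleff-Herrera currents on $Z$ are the finite sums
$$
\mu=\frac{1}{(2\pi i)^\kappa}\sum_\gamma a_\gamma(z)\,dz\w
\dbar\frac{dw_1}{w_1^{\gamma_1+1}}\w\cdots\w\dbar\frac{dw_\kappa}{w_\kappa^{\gamma_\kappa+1}}
$$
with $a_\gamma$ holomorphic. They are annihilated by $\bar w_j$ and $d\bar w_j$, and $a_\gamma\,dz=r_*(w^\gamma\mu)$,
see \cite[Section~2.1]{AL1}. If $\J\mu=0$, then
\begin{equation}\label{lambda}
r_*(\phi\w\mu)=\lambda(\phi)\w dz
\end{equation}
for an $\Ok_Z$-linear map $\lambda\colon\Ok_X\to\Ok_Z$, extended to forms by $\lambda(\phi)=\sum\lambda(e_\ell)\hat\phi_\ell$.
Every such $\lambda$ occurs: if we take $a_\gamma=\lambda(w^\gamma)$ and $g$ is holomorphic, then $g\mu$ has the coefficients
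$\lambda(w^\gamma g)$, and these vanish when $g\in\J$.

Any other local submersion onto $Z$ has the form $r^\eta(z,w)=z+\eta(z,w)$, where $\eta$ is holomorphic and $\eta(z,0)=0$.
By definition, $\N_X$ is the $\Ok_Z$-module generated by the operators $\La$ given by
$$
\La\phi\w dz=r^\eta_*(\phi\w\mu)
$$
for all such $\eta$ and all $\mu$ with $\J\mu=0$. It is locally finitely generated, \cite{A}.
The next computation is similar to the one behind \cite[Lemma~4.4]{AL2}.

\begin{lma}\label{taylor}
If $\lambda$ corresponds to $\mu$ as in \eqref{lambda}, then
\begin{equation}\label{formula}
\La\phi=\sum_{|\alpha|<M}\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha\big(\lambda(\eta^\alpha\phi)\big).
\end{equation}
\end{lma}

\begin{proof}
Let $\xi$ be a test form on $Z$ of bidegree $(0,n-q)$. By Taylor's formula, $(r^\eta)^*\xi$ equals
$\sum_{|\alpha|<M}\eta^\alpha\partial^\alpha\xi(z)/\alpha!$ plus terms with a factor $\bar\eta_j$, $d\bar\eta_j$, or
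$\eta^\alpha$ with $|\alpha|=M$. These terms annihilate $\mu$. Hence, by \eqref{lambda},
$$
\int_Z\La\phi\w dz\w\xi=\sum_{|\alpha|<M}\frac{1}{\alpha!}\int_Z\lambda(\eta^\alpha\phi)\w dz\w\partial^\alpha\xi,
$$
and we integrate by parts.
\end{proof}

Thus each operator in $\N_X$ acts on $\hat\phi$ as a holomorphic differential operator. Taking $\eta=0$ we see that the
maps $\phi\mapsto\hat\phi_\ell$ are in $\N_X$, so we may include them in a finite set of generators.
Let $B\subset Z$ be a small ball centered at $0$, and let $\V\subset X$ be the open set with $\V_{red}=B$.
The generators are the rows of an operator $D=\sum c_\alpha\partial^\alpha$, where the $c_\alpha$ are holomorphic matrices near $\overline B$, and
\begin{equation}\label{three}
|\phi|_X\sim|D\hat\phi|,\qquad |\hat\phi|\le|D\hat\phi|,\qquad \dbar D=D\dbar.
\end{equation}

The space $\tL^p_{0,q}(\V)$ consists of the currents with $D\hat\phi\in L^p(B)$, and $\tC_{0,q}(\V)$ of those with
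$D\hat\phi\in C(\overline B)$, and \eqref{three} holds for such currents as well. Both spaces are complete, since
$\hat\phi$ is part of the tuple $D\hat\phi$ and $D$ is continuous on currents.
The completions $L^p_{0,q}(\V)$ and $C_{0,q}(\V)$ are therefore the closures of the smooth forms in these spaces.

\section{Estimates for the $\dbar$-equation}\label{est}

We use the following classical result, \cite{Ke,Ov}.
\emph{There is a linear operator $K$, defined on the $\dbar$-closed $(0,1)$-forms $f$ with coefficients in $L^1(B)$, such that}
\begin{equation}\label{ball}
\dbar Kf=f,\qquad \|Kf\|_{L^p(B)}\lesssim\|f\|_{L^p(B)},\quad 1\le p\le\infty,
\end{equation}
\emph{and such that $Kf$ is continuous in $B$ if $f$ is bounded.}
We apply $K$ to tuples entry by entry.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B'\subset\subset B$ be a concentric ball and let $\V'_{red}=B'$. In case (ii) put $p=\infty$.
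Let $f=\hat\phi$. By \eqref{three}, both $f$ and $Df$ are $\dbar$-closed and in $L^p(B)$.
We define $\psi$ by $\hat\psi=Kf$, so that $\dbar\psi=\phi$, and consider the tuple of distributions
$$
h=DKf-KDf.
$$
Since $\dbar h=Df-Df=0$, it is holomorphic in $B$.

Choose a radial test function $\rho$ with integral $1$, such that $\rho_z=\rho(\cdot-z)$ has support in $B$ for all $z\in\overline{B'}$.
By the mean value property,
$$
h(z)=\int\rho_z\,h=\sum_\alpha(-1)^{|\alpha|}\int\partial^\alpha(\rho_zc_\alpha)\,Kf-\int\rho_z\,KDf,\qquad z\in B'.
$$
The factors $\partial^\alpha(\rho_zc_\alpha)$ and $\rho_z$ are bounded uniformly in $z$, so
$$
\sup_{B'}|h|\lesssim\|Kf\|_{L^p(B)}+\|KDf\|_{L^p(B)}.
$$
Since $D\hat\psi=KDf+h$, we conclude from \eqref{ball} and \eqref{three} that
$$
\|D\hat\psi\|_{L^p(B')}\lesssim\|f\|_{L^p(B)}+\|Df\|_{L^p(B)}\le2\|D\hat\phi\|_{L^p(B)},
$$
which is the desired estimate. In case (ii), $D\hat\psi=KDf+h$ is moreover continuous in $B$.
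\end{proof}

\begin{remark}
For a fixed $p<\infty$, any linear solution operator that is bounded in $L^p(B)$ will do. For $p=2$ one can thus take
the minimal solution from \cite{Ho1}. This gives the estimate by $L^2$-methods, a possibility raised in the introduction of \cite{AL2}.
\end{remark}

\section{Approximation by smooth functions}\label{approx}

To study the completions we need explicit generators for $\N_X$. The following lemma is a variant of the description in \cite{A},
and the idea of varying a linear submersion comes from there.
Let $\F_0$ be the free $\Ok_Z$-module of all $\Ok_Z$-linear maps $\lambda\colon\Ok_X\to\Ok_Z$, and let $\F_k$ be the coherent
submodule of all sums of maps $\phi\mapsto\lambda(w^\beta\phi)$ with $\lambda\in\F_0$ and $|\beta|=k$.
It contains $\phi\mapsto\lambda(g\phi)$ for each $g\in\langle w\rangle^k$. In particular $\F_{k+1}\subset\F_k$, and $\F_M=0$.

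\begin{lma}\label{gen}
The module $\N_X$ is generated by the operators $\partial^\alpha\circ\lambda$ with $\lambda\in\F_k$ and $|\alpha|\le k$. Consequently,
\begin{equation}\label{norm}
|\phi|_X\sim\sum_{|\alpha|\le|\beta|<M}\big|\partial^\alpha\,\widehat{w^\beta\phi}\big|.
\end{equation}
\end{lma}

\begin{proof}
Each term in \eqref{formula} is such an operator. For the converse we may assume that $|\alpha|=k<M$. Take
$\eta=\sum_{m=1}^k b_mw_{i_m}v_{j_m}$, where $b\in\C^k$ and $v_1,\ldots,v_n$ is the standard basis of $\C^n$.
Then \eqref{formula} is a polynomial in $b$. Its coefficients are linear combinations of its values, so they are in $\N_X$.
The coefficient of $b_1\cdots b_k$ is
$$
(-1)^k\frac{\partial^k}{\partial z_{j_1}\cdots\partial z_{j_k}}\lambda(w_{i_1}\cdots w_{i_k}\phi),
$$
and the indices are arbitrary. This proves the first statement, and \eqref{norm} follows by Leibniz' rule.
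\end{proof}

\begin{proof}[Proof of Proposition~\ref{compl}]
The solution $\psi$ from Section~\ref{est} is defined in all of $\V$, and $D\hat\psi=KDf+h$ is locally in $L^p$, respectively continuous, in $B$.
The following arguments apply to both $L^p$ and $C$.

In case (a), $\psi-u$ is holomorphic in $\V''$ and hence smooth near $\overline{\V'}$.

In case (b), let $\phi_k\to\phi$ be smooth and $\dbar$-closed. The corresponding solutions $\psi_k$ are smooth in $\V$, since $\dbar$
is elliptic on functions, and they tend to $\psi$ in norm on $\V'$ by Theorem~\ref{main}.

For (c), notice that in each coordinate patch all the $\F_k$ are subbundles of $\F_0$ outside a nowhere dense analytic set.
Let $x$ be a point where this holds, use these coordinates, and take $B$ small. Then near $\overline B$ there are a frame
$\lambda_1,\ldots,\lambda_\nu$ for $\F_0$ and integers $k_j$ such that $\F_k$ is spanned by the $\lambda_j$ with $k_j\ge k$.
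By Lemma~\ref{gen} and Leibniz' rule,
$$
|\psi|_X\sim\sum_j\sum_{|\alpha|\le k_j}|\partial^\alpha\lambda_j(\psi)|.
$$
The tuple $(\lambda_j(\psi))$ is obtained from $\hat\psi$ by an invertible holomorphic matrix. We can therefore define smooth functions
$\psi_\epsilon$ near $\overline{\V'}$ by letting $\lambda_j(\psi_\epsilon)$ be the standard regularizations of $\lambda_j(\psi)$.
Since convolution commutes with $\partial^\alpha$, they tend to $\psi$ in norm on $\V'$.
\end{proof}

\section{An example where no solution lies in the completion}\label{example}

In this section we prove Theorem~\ref{counter}. The example is built on the division problem
$$
z_1^5u_1+z_2^5u_2=z_1^4z_2^4,
$$
which has no smooth solution near $0$, although its pointwise minimal solution is of class $C^2$.
Applying $\dbar$ to the minimal solution is the familiar first step of the Koszul complex method, \cite{Ho2}.
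We construct a space whose norm controls many derivatives of the left hand side, but none of $u_1$ and $u_2$ separately.

\subsection{The space}
In $\C^2_z\times\C^4_w$, with $w=(w_1,w_2,s,t)$, let $X$ be defined by
$$
\J=\langle w_1,w_2,s\rangle^2+\langle\, tw_1-z_1^5s,\ tw_2-z_2^5s,\ t^{12}s,\ t^{13}\,\rangle.
$$
Then $Z=\C^2_z$, and $\Ok_X$ is generated over $\Ok_Z$ by
\begin{equation}\label{basis}
1,t,\ldots,t^{12},\qquad w_1,\ w_2,\qquad s,ts,\ldots,t^{11}s.
\end{equation}
To see that this is a basis, let $E$ be the free $\Ok_Z$-module on symbols $w_1,w_2,s_0,\ldots,s_{11}$, and let $t$ act on $E$ by
$w_j\mapsto z_j^5s_0$ and $s_0\mapsto s_1\mapsto\cdots\mapsto s_{11}\mapsto0$. Then $E$ is a module over $R=\Ok_Z[t]/\langle t^{13}\rangle$,
and $R\oplus E$ is an algebra if we put $E\cdot E=0$. With $s=s_0$, the generators of $\J$ vanish in this algebra, while the monomials \eqref{basis}
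are independent. Thus $\Ok_X$ is free over $\Ok_Z$, so $X$ is Cohen-Macaulay.

If $u$ is a current on $X$, and $u_1,u_2$ are its coefficients of $w_1,w_2$ in the basis \eqref{basis}, we put
$$
Au=z_1^5u_1+z_2^5u_2.
$$
This is the coefficient of $t^{11}s$ in $t^{12}u$. By \eqref{norm}, therefore, locally
\begin{equation}\label{lower}
|\partial^\alpha Au|\lesssim|u|_X,\qquad|\alpha|\le12.
\end{equation}

\subsection{The form}
Let
$$
\psi=\frac{z_1^4z_2^4}{|z_1|^{10}+|z_2|^{10}}\,\big(\bar z_1^5w_1+\bar z_2^5w_2\big),\qquad\phi=\dbar\psi.
$$
The coefficients of $\psi$ are smooth outside $0$ and positively homogeneous of degree $3$. Hence $\phi$ is $\dbar$-closed, smooth outside $0$,
and $|\hat\phi|\lesssim|z|^2$. Since $A\psi=z_1^4z_2^4$ is holomorphic, $A\phi=0$, and so $t\phi=(A\phi)s=0$.
Clearly also $w_1\phi=w_2\phi=s\phi=0$. For any smooth $(0,*)$-form $\theta$ on $Z$, only the term with $\beta=0$ thus remains when \eqref{norm} is applied
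to $\theta\w\phi$, so that
$$
|\theta\w\phi|_X\sim|\theta\w\hat\phi|.
$$
Let $\chi$ be a smooth function on $[0,\infty)$ that is $0$ near $0$ and $1$ on $[1,\infty)$. The forms $\phi_\epsilon=\chi(|z|/\epsilon)\phi$
are smooth on $X$, and
\begin{equation}\label{cut}
|\phi-\phi_\epsilon|_X\lesssim\epsilon^2,\qquad|\dbar\phi_\epsilon|_X\lesssim\epsilon.
\end{equation}
It follows that $\phi$ is in $C_{0,1}(\V)$ and in $L^p_{0,1}(\V)$ for all $p$ and all $\V\subset\subset X$.

\subsection{The obstruction}
Let $B'\subset Z$ be a ball centered at $0$, let $\V'_{red}=B'$, and write $\partial_j=\partial/\partial z_j$. In one variable,
$\partial^2(z/\bar z)=\partial(1/\bar z)=\pi\delta_0$. Hence $\partial_1^2\partial_2^2$ has the bounded fundamental solution
$z_1z_2/(\pi^2\bar z_1\bar z_2)$, so $|g(0)|\le\|\partial_1^2\partial_2^2g\|_{L^1}$ for test functions $g$.
Taking $g$ to be a fixed cutoff function times $\partial_1^4\partial_2^4v$, we get
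\begin{equation}\label{point}
|\partial_1^4\partial_2^4v(0)|\lesssim\sum_{|\alpha|\le12}\|\partial^\alpha v\|_{L^1(B')}
\end{equation}
for all smooth functions $v$ in $B'$.

\begin{proof}[Proof of Theorem~\ref{counter}]
It is enough to exclude a solution $u\in L^1_{0,0}(\V')$ with $\V'$ as above. Assume that $u$ is one, and take smooth $u^k$ that tend to $u$ in norm.
The difference $u-\psi$ is $\dbar$-closed, hence holomorphic, so $g^k=u-\psi-u^k$ is smooth in $\V'$. Therefore
$$
v_k:=A(u-u^k)=z_1^4z_2^4+z_1^5g^k_1+z_2^5g^k_2
$$
is smooth in $B'$, and $\partial_1^4\partial_2^4v_k(0)=(4!)^2$. By \eqref{point} and \eqref{lower},
$$
(4!)^2\lesssim\int_{B'}|u-u^k|_X\,dV\to0,
$$
which is a contradiction.
\end{proof}

\begin{remark}
The case of forms of higher degree is left open in \cite{AL2}. On the space above, there are no $p$ and neighborhoods $\V'\subset\subset\V$ of $0$ such that
every smooth $(0,2)$-form $\omega$ admits a \emph{smooth} solution to $\dbar v=\omega$ with $\|v\|_{L^p(\V')}\lesssim\|\omega\|_{L^p(\V)}$.
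Otherwise, by \eqref{cut}, we would have smooth $v_\epsilon\to0$ with $\dbar v_\epsilon=\dbar\phi_\epsilon$. Near $0$, $\phi$ would then be the limit
of the closed smooth forms $\phi_\epsilon-v_\epsilon$, and Proposition~\ref{compl}\,(b) would contradict Theorem~\ref{counter}.
We do not know whether Theorem~\ref{main}, with solutions in $\tL^p$, extends to higher degrees.
\end{remark}

\end{document}
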